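\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\O{\Omega}
\def\L{\mathcal{L}}
\def\e{\varepsilon}
\def\one{\mathbf{1}}
\def\nc{\|c\|_\infty}

\begin{document}
\title{\bf Generalized principal eigenvalues and Floquet bundles for parabolic operators in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berestycki, Nadin and Rossi introduced six generalized principal eigenvalues for parabolic operators with general time dependence. In bounded Lipschitz domains, they identified them with growth rates of the principal Floquet bundle. We remove both assumptions on the domain.

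We first characterize the six eigenvalues in every domain, through solutions of Cauchy problems. We then give a necessary and sufficient condition for the existence of a localized, exponentially separated Floquet bundle, and show that all the Floquet formulas hold under it. The condition concerns spatial infinity only, and is automatic in domains of finite measure. When diffusion and drift do not depend on time, we determine exactly the domains in which the formulas hold for every bounded potential. For the Laplacian, these are the domains where it has compact resolvent. We also derive sharp persistence criteria for Fisher-KPP equations with no boundary regularity.
\end{abstract}

\section{State of the art}

This paper deals with the Dirichlet problem for the operator
$$P=\partial_t-\L-c(t,x),\qquad \L=a_{ij}(t,x)\partial_{ij}+b_i(t,x)\partial_i .$$
Here $\O\subset\R^N$ is any nonempty connected open set, and $I$ is one of the intervals $\R$, $\R^+=(0,+\infty)$, $\R^-=(-\infty,0)$. Our only standing hypothesis is
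\begin{equation}\tag{H}\label{H}
a_{ij},b_i,c\in L^\infty(\R\times\O),\qquad a_{ij}\in C^0(\R\times\O),\qquad (a_{ij})\ \text{is uniformly elliptic}.
\end{equation}

\subsection{Eigenvalues and Floquet bundles in Lipschitz domains}

If $\O$ is bounded and Lipschitz, H\'uska, Pol\'a\v cik and Safonov \cite{HPS} proved that the Dirichlet problem has a positive entire solution $u_P$, unique up to a factor. It exponentially dominates the solutions that keep changing sign.

In the same setting, Berestycki, Nadin and Rossi \cite{BNR} defined six eigenvalues through sub- and supersolutions, extending the elliptic notions of \cite{BNV,BHR,BR}. Their main results \cite[Theorems 2.3, 2.5, 2.6]{BNR} express each of them as a growth rate of $\|u_P(t,\cdot)\|_\infty$. The proofs use the boundary Harnack inequality and the Harnack inequality for quotients of \cite{HPS}. The extension to unbounded domains is left open there. The recent study \cite{LLW} of the Floquet exponents also concerns bounded smooth domains.

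\subsection{General domains}

H\'uska \cite{Hu} constructed an exponentially separated bundle in every bounded domain, even for measurable $a_{ij}$. H\'uska and Pol\'a\v cik \cite{HP} did so in $\R^N$ under a sufficient instability condition. These works do not treat the eigenvalues of \cite{BNR}.

For abstract positive semigroups, Bansaye, Cloez, Gabriel and Marguet \cite{BCGM} characterize exponential convergence by Lyapunov and minorization conditions; see \cite{BCG} for time-inhomogeneous Doeblin conditions. For time-independent operators, Maillard and Tough \cite{MT} express the eigenvalue $\lambda_1''$ of \cite{BR} as a growth rate of the solution issued from $1$. They also show that $\lambda_1'$, which is defined by bounded subsolutions, can differ from it.

\subsection{Aims of this study}

We answer three questions.
\begin{enumerate}
\item What do the six eigenvalues measure when nothing is assumed on $\O$? (Theorem \ref{thm:general}.)
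\item When is there a Floquet bundle, and does it then give the eigenvalues? (Theorems \ref{thm:bundle} and \ref{thm:formulas}.)
\item In which domains does the characterization of \cite{BNR} hold for all $c$? (Theorem \ref{thm:optimal}.)
\end{enumerate}
The main step is Proposition \ref{pro:key}. It shows that the growth at one interior point controls the growth of the whole evolution, with a constant independent of the time interval. The proof is a bootstrap on the exponent, and it replaces all boundary Harnack inequalities.

Some ingredients are borrowed. The relaxed boundary condition is a parabolic form of the one in \cite{BNV}, also used in unbounded domains in \cite{RT}. Supersolutions given by resolvent sums appear in \cite{MT}. The link between bounded subsolutions and logistic equations is that of \cite{BHR,MT}. The test functions $u_Pe^{-h(t)}$ come from \cite{BNR}. Our contraction argument is a variant of the proof of Harris's theorem in \cite{HM}.

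\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:results} contains the definitions and statements, and Section \ref{sec:tools} the preliminary estimates. Theorem \ref{thm:general} is proved in Section \ref{sec:general}, Theorems \ref{thm:bundle} and \ref{thm:formulas} in Section \ref{sec:floquet}, and the remaining results in Section \ref{sec:rest}.

\section{Definitions and properties of the eigenvalues}\label{sec:results}

We write $u(t)$ for $u(t,\cdot)$ and $\|\cdot\|$ for the supremum norm on $\O$. Solutions and test functions belong to $W^{1,2}_{p,\rm loc}$ of the open cylinder, for some $p>N+1$. We fix a ball $B\Subset\O$ with center $x_0$.

\subsection{The Dirichlet condition and the six eigenvalues}

Let $\O_n\Subset\O_{n+1}$ be smooth bounded domains exhausting $\O$. Let $\eta_n\in C_c(\O_n)$ satisfy $0\le\eta_n\le1$ and $\eta_n=1$ on $\O_{n-1}$. Call $U_n(t,s)$ the evolution operator of $P$ in $\O_n$ with zero boundary data, and set
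$$U(t,s)f:=\lim_{n\to\infty}U_n(t,s)(\eta_nf)\quad\text{for }f\in C_b(\O),\qquad M(t,s):=\|U(t,s)1\|.$$
For $f\ge0$ the limit is monotone and gives the smallest nonnegative solution equal to $f$ at time $s$. We define $U(t,s)\one_B$ by approximating $\one_B$ from below.

Let $\xi$ be the smallest nonnegative solution of
$$\partial_t\xi-\L\xi+\xi=1\quad\text{in }\R\times\O.$$
It is the increasing limit of the solutions $\xi_n$ in $(-n,+\infty)\times\O_n$ with zero data, and $0<\xi\le1$. A \emph{boundary sequence} is a sequence $(t_k,x_k)$ such that $x_k$ converges to a point of $\partial\O$ and $\xi(t_k,x_k)\to0$.

\begin{definition}
A function $\phi$ on $I\times\O$ is \emph{Dirichlet} if, for every compact $J\subset I$, it is bounded on $J\times\O$ and tends to $0$ along every boundary sequence in $J\times\O$.
\end{definition}

In a bounded Lipschitz domain $\xi$ vanishes continuously on the boundary, so this is the usual condition. Following \cite{BNR}, we set
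\begin{align*}
\lambda_*(I)&:=\sup\{\lambda:\ \exists\,\phi>0,\ P\phi\ge\lambda\phi\text{ in }I\times\O,\ \phi\text{ satisfies }*\},\\
\mu_*(I)&:=\inf\{\lambda:\ \exists\,\phi>0\text{ Dirichlet},\ P\phi\le\lambda\phi\text{ in }I\times\O,\ \phi\text{ satisfies }*\}.
\end{align*}
The index $*$ is ``$b$'', ``$p$'' or ``$b,p$''. Here $b$ requires $\sup_{I\times\O}\phi<+\infty$, and $p$ requires $\inf_{I\times B}\phi>0$. Unlike in \cite{BNR}, Sobolev regularity is imposed only in the interior.

\subsection{Characterization in an arbitrary domain}

Let $w_\lambda^s$ be the solution of $Pw=\lambda w-w^2$ for $t>s$ with $w(s)=1$, obtained by the same exhaustion.

\begin{theorem}\label{thm:general}
Let $\O$ be any domain. For $I=\R,\R^+$ or $\R^-$,
\begin{align}
\lambda_{b,p}(I)&=-\limsup_{T\to+\infty}\ \sup_{s,s+T\in I}\frac{\ln\|U(s+T,s)\one_B\|}{T},\label{g1}\\
\mu_{b,p}(I)&=\inf\Big\{\lambda:\ \inf_{s,t\in I,\ s<t}w^s_\lambda(t,x_0)>0\Big\}.\label{g2}
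\end{align}
For $I=\R$ or $\R^+$,
\begin{align}
\lambda_b(I)&=-\sup_{s\in I}\ \limsup_{t\to+\infty}\frac{\ln\|U(t,s)\one_B\|}{t},\label{g3}\\
\mu_p(I)&=-\inf_{s\in I}\ \liminf_{t\to+\infty}\frac{\ln U(t,s)1(x_0)}{t}.\label{g4}
\end{align}
For $I=\R$ or $\R^-$,
\begin{align}
\lambda_p(I)&=-\sup_{t\in I}\ \limsup_{s\to-\infty}\frac{\ln U(t,s)\one_B(x_0)}{|s|},\label{g5}\\
\mu_b(I)&=\inf\Big\{\lambda:\ \inf_{s<t}w^s_\lambda(t,x_0)>0\ \text{ for every }t\in I\Big\}.\label{g6}
\end{align}
\end{theorem}

Formulas \eqref{g2} and \eqref{g6} are nonlinear thresholds. In view of the counterexample of \cite{MT}, one cannot expect to replace them in general by growth rates of $U(t,s)1$.

\subsection{The relation with the Floquet bundle}

\begin{definition}
We say that $P$ has a \emph{principal Floquet bundle} if $Pu=0$ has a positive Dirichlet solution $u_P$ in $\R\times\O$ such that, with $m(t):=\|u_P(t)\|$:
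\begin{itemize}
\item[(F1)] $\inf_{t\in\R,\,x\in B}u_P(t,x)/m(t)>0$;
\item[(F2)] there are $C,\gamma>0$ such that, for all $s\in\R$ and $f\in C_b(\O)$, some $q=q_s(f)\in\R$ satisfies
$$\forall t\ge s,\qquad\|U(t,s)f-q\,u_P(t)\|\le Ce^{-\gamma(t-s)}\frac{m(t)}{m(s)}\|f\|.$$
\end{itemize}
\end{definition}

To decide when this happens, we compare the solution issued from $1$ at spatial infinity with its supremum. Set
$$\Theta(T):=\limsup_{x\in\O,\ |x|\to\infty}\ \sup_{s\in\R}\frac{U(s+T,s)1(x)}{M(s+T,s)},$$
with $\Theta:=0$ if $\O$ is bounded. Our condition is:
\begin{equation}\tag{G}\label{G}
\text{there is $\gamma>0$ such that }\ \Theta(T)\le e^{-\gamma T}\ \text{ for some arbitrarily large values of }T.
\end{equation}

\begin{theorem}\label{thm:bundle}
In any domain, $P$ has a principal Floquet bundle if and only if \eqref{G} holds. In that case $u_P$ is, up to a factor, the only positive entire Dirichlet solution satisfying {\rm(F1)}.
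\end{theorem}

\begin{theorem}\label{thm:formulas}
Assume \eqref{G} and let $\beta(t):=\ln\|u_P(t)\|$. For $I=\R,\R^+$ or $\R^-$,
$$\mu_{b,p}(I)=-\lim_{T\to+\infty}\inf_{s,s+T\in I}\frac{\beta(s+T)-\beta(s)}T,\qquad
\lambda_{b,p}(I)=-\lim_{T\to+\infty}\sup_{s,s+T\in I}\frac{\beta(s+T)-\beta(s)}T.$$
Moreover,
\begin{align*}
\mu_p(\R)=\mu_p(\R^+)&=-\liminf_{t\to+\infty}\frac{\beta(t)}t,&
\lambda_b(\R)=\lambda_b(\R^+)&=-\limsup_{t\to+\infty}\frac{\beta(t)}t,\\
\mu_b(\R)=\mu_b(\R^-)&=-\liminf_{t\to-\infty}\frac{\beta(t)}t,&
\lambda_p(\R)=\lambda_p(\R^-)&=-\limsup_{t\to-\infty}\frac{\beta(t)}t.
\end{align*}
\end{theorem}

If $\O$ is bounded and Lipschitz, $u_P$ is the solution of \cite{HPS}, and these are the formulas of \cite{BNR}. For general bounded $\O$, the existence of a separated bundle is due to \cite{Hu}.

\begin{proposition}\label{pro:suff}
Condition \eqref{G} holds in each of the following cases.
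\begin{itemize}
\item[(i)] $\sup_t\xi(t,x)\to0$ as $|x|\to\infty$ in $\O$. This is so if $|\O\cap B_1(x)|\to0$ as $|x|\to\infty$, in particular if $\O$ has finite measure.
\item[(ii)] There is $\lambda'>\mu_{b,p}(\R)$ such that $c(t,x)\le-\lambda'$ for all $t$ and all $x$ outside some ball.
\end{itemize}
\end{proposition}

Case (ii) is an instability condition in the spirit of \cite{HP}.

\subsection{The optimal class of domains}

When $a_{ij}$ and $b_i$ do not depend on $t$, neither does $\xi$, and case (i) cannot be improved.

\begin{theorem}\label{thm:optimal}
Assume that $a_{ij},b_i$ do not depend on $t$. The following are equivalent.
\begin{itemize}
\item[(i)] $\O$ is bounded, or $\xi(x)\to0$ as $|x|\to\infty$ in $\O$.
\item[(ii)] For every $c\in L^\infty(\R\times\O)$, $P$ has a principal Floquet bundle and all the formulas of Theorem \ref{thm:formulas} hold.
\item[(iii)] For every $c\in L^\infty(\R\times\O)$, the formula for $\lambda_{b,p}(\R^+)$ in Theorem \ref{thm:formulas} holds with $\beta=\ln\|u\|$, for some positive Dirichlet solution $u$ of $Pu=0$ in $\R^+\times\O$.
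\end{itemize}
\end{theorem}

For $\L=\Delta$, Bucur and Buttazzo \cite{BB} proved that (i) is equivalent to the compactness of the embedding $H^1_0(\O)\subset L^2(\O)$. In every other domain, the characterization of \cite{BNR} therefore fails for some bounded potential, whichever positive Dirichlet solution is used.

\begin{remark}
The necessity of (i) is proved only for time-independent $\L$. For a single operator, \eqref{G} is necessary for the bundle, but we do not claim that it is necessary for the formulas.
\end{remark}

\subsection{Application to semilinear problems}

Consider
\begin{equation}\label{RD}
\partial_tv-\L v=F(t,x,v).
\end{equation}
Let $F(t,x,z)$ be measurable, and $C^1$ in $z$ uniformly in $(t,x)\in\R\times\O$, with $F_z$ bounded. Assume $F(t,x,0)=0$, and $F\le0$ for $z\ge S$, where $S>0$. Set $c:=F_z(\cdot,\cdot,0)$ and assume the KPP condition
$$\forall z>0,\qquad F(\cdot,\cdot,z)\le cz\ \text{ in }\R\times\O,\qquad\inf_{\R\times B}\big(cz-F(\cdot,\cdot,z)\big)>0.$$

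\begin{proposition}\label{pro:KPP}
Assume that $P$ satisfies \eqref{G}.
\begin{itemize}
\item[(i)] Let $v$ be the solution of \eqref{RD}, obtained by exhaustion, with datum $v(0)\in C_b(\O)$, $v(0)\ge0$, $v(0)\not\equiv0$. Then $\liminf_{t\to+\infty}v(t,x)>0$ for all $x\in\O$ if and only if $\mu_{b,p}(\R^+)<0$.
\item[(ii)] There is a bounded entire Dirichlet solution of \eqref{RD} with $\inf_{\R\times K}v>0$ for all compact $K\subset\O$ if and only if $\mu_{b,p}(\R)<0$.
\end{itemize}
\end{proposition}

The corresponding statements \cite[Propositions 1.1, 1.2]{BNR} require a bounded $C^{2,\alpha}$ domain. Their authors expected that this regularity could be weakened.

\section{Technical tools}\label{sec:tools}

The letters $C$ and $\kappa$ denote large and small positive constants. They may change from line to line. Unless otherwise indicated, they do not depend on the time variables.

We use the standard $W^{1,2}_p$ theory in smooth cylinders, interior estimates, and the following two facts (see \cite{KS} and \cite[Chapter VII]{Lie}).
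\begin{itemize}
\item \emph{Harnack inequality.} If $D\Subset\O$ and $u\ge0$ solves $Pu=0$ in $(t-1,t+1]\times\O$, then $\sup_Du(t)\le C\inf_Du(t+1)$. The same holds with any other time lag, and in small balls after parabolic rescaling.
\item \emph{Aleksandrov--Krylov estimate.} Let $Q=(t_0-1,t_0)\times O$, where $O$ is open and contained in a unit ball. If $z\le0$ on the parabolic boundary of $Q$ and $(\partial_t-\L)z\le g$ in $\{z>0\}$, then $z\le C\|g\|_{L^{N+1}(Q)}$.
\end{itemize}

\subsection{Comparison principle and barriers}

\begin{lemma}\label{lem:MP}
Let $w\in C([s,T]\times\O)$ be bounded above, with $Pw\le0$ and $w(s)\le0$. If $\limsup w\le0$ along every boundary sequence in $[s,T]\times\O$, then $w\le0$.
\end{lemma}

\begin{proof}
Fix $\e>0$, and then $R$ with $\e R^2\ge W:=\sup w^+$. By compactness, there is $\delta>0$ such that $w\le\e$ wherever $|x|\le R$, $\operatorname{dist}(x,\partial\O)<\delta$ and $\xi<\delta$. Since $\xi_n=0$ on $\partial\O_n$, for large $n$ we get
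$$w\le\e(1+|x|^2)+\frac W\delta(\xi-\xi_n)\quad\text{on }[s,T]\times\partial\O_n.$$
The right-hand side times $e^{k(t-s)}$ is a supersolution in $\O_n$, for $k$ large and independent of $n,\e$. It therefore dominates $w$ in $\O_n$. Let $n\to\infty$ and then $\e\to0$.
\end{proof}

The function $v=(t-s)e^{-(\nc+1)(t-s)}U_n(t,s)\eta_n$ satisfies $(\partial_t-\L+1)v\le1$, so $v\le\xi$. Hence
\begin{equation}\label{xi}
U(t,s)1\le\frac{e^{(\nc+1)(t-s)}}{t-s}\,\xi(t).
\end{equation}
Thus $U(\cdot,s)f$ is Dirichlet on $(s,+\infty)$. If $f$ is bounded with compact support, comparison with $e^{(\nc+1)t}\xi$ also gives $|U(t,s)f|\le C_{f,s,T}\,\xi(t)$ on the whole of $[s,T]$.

For $\phi\ge0$ on $I\times\O$ and $s<t$ in $I$, minimality and Lemma \ref{lem:MP} give respectively
\begin{align}
P\phi\ge\lambda\phi,\ \ \phi(s)\ge f\ge0&\ \Longrightarrow\ \phi(t)\ge e^{\lambda(t-s)}U(t,s)f,\label{sup}\\
P\phi\le\lambda\phi,\ \ \phi\text{ Dirichlet}&\ \Longrightarrow\ \phi(t)\le e^{\lambda(t-s)}U(t,s)\phi(s).\label{sub}
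\end{align}
In particular, nonnegative Dirichlet solutions satisfy $u(t)=U(t,s)u(s)$, and $U(t,r)U(r,s)=U(t,s)$. Hence $M(t,s)\le M(t,r)M(r,s)$. Also $M(t,s)\le e^{\nc(t-s)}$.

Let $D$ be a smooth domain with $B\Subset D\Subset\O$. Choose $\psi\in C^\infty(\bar D)$ with $0<\psi\le1$ in $D$ and $\psi=1$ on $\bar B$, such that $\psi=0$ and $\nabla\psi\ne0$ on $\partial D$. We may also require $\psi=1$ on any given compact subset of $D$. Let $\zeta=\zeta_D$ be $\psi^3$, extended by $0$. Near $\partial D$, the dominant term of $P\zeta$ is $-6\psi a_{ij}\partial_i\psi\partial_j\psi\le0$. So there is $A=A_D\ge0$ with
\begin{equation}\label{zeta}
P\zeta\le A\zeta,\qquad\text{hence}\qquad U(t,s)\zeta\ge e^{-A(t-s)}\zeta\quad\text{and}\quad M(t,s)\ge e^{-A(t-s)}.
\end{equation}
We also have
\begin{equation}\label{B}
U(t,s)\one_B\ge\kappa_T\quad\text{on }B,\quad\text{for }0<t-s\le T.
\end{equation}
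Indeed, let $\tau=t-s\le1$. Each $x\in B$ lies in a ball $B_\rho(y)\subset B$ with $\rho=\theta\sqrt\tau$, where $\theta$ is small and fixed. The function $\psi=(1-|\cdot-y|^2/\rho^2)_+^2$ satisfies $P\psi\le C\rho^{-2}\psi$, which gives a lower bound at $(s+\tau/2,y)$. The rescaled Harnack inequality carries it to $(t,x)$. Larger $\tau$ follow by iteration.

\begin{lemma}\label{lem:loc}
Let $\tilde U$ correspond to another potential $\tilde c$. There are $k,C$, depending only on $N$, $B$ and the bounds of the coefficients, such that the following hold.
\begin{itemize}
\item[(a)] If $0\le f\le\rho:=(1+|\cdot-z|^2)^{\pm1}$ for some $z\in\R^N$, then $U(t,s)f\le e^{k(t-s)}\rho$.
\item[(b)] If $c=\tilde c$ on $(s,t)\times(\O\cap B_r(x))$, then $|(U-\tilde U)(t,s)f(x)|\le e^{k(t-s)}r^{-2}\|f\|$.
\item[(c)] If $c=\tilde c$ on $(s,t)\times(\O\cap B_r(0))$, then $\|(U-\tilde U)(t,s)\one_B\|\le Ce^{k(t-s)}r^{-2}$.
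\end{itemize}
\end{lemma}

\begin{proof}
We argue in $\O_n$ and pass to the limit. Part (a) follows from $|P\rho|\le C\rho$. In (b) and (c), the difference $w$ has zero data and solves $Pw=(c-\tilde c)\tilde Uf$. For (b), use the barrier $e^{k(t-s)}r^{-2}(1+|\cdot-x|^2)\|f\|$. For (c), part (a) bounds the source by $Ce^{k(t-s)}r^{-2}$; use a barrier of this form with a larger $k$.
\end{proof}

\subsection{Compactly supported absorption}

For $\chi\in C_c(\O)$, $\chi\ge0$, let $U_\chi$ and $M_\chi$ correspond to the operator $P+\chi$. Duhamel's formula in $\O_n$ and monotone convergence give, for $f\ge0$,
\begin{align}
U(t,s)f&=U_\chi(t,s)f+\int_s^tU_\chi(t,r)\big[\chi\,U(r,s)f\big]dr\label{D1}\\
&=U_\chi(t,s)f+\int_s^tU(t,r)\big[\chi\,U_\chi(r,s)f\big]dr.\label{D2}
\end{align}
The next lemma handles the irregular part of the boundary.

\begin{lemma}\label{lem:abs}
Given $T\ge1$ and $R,\e>0$, there is $\chi$ as above such that $U_\chi(s+T,s)1\le\e$ in $\O\cap B_R(0)$ for all $s\in\R$. Moreover, $\xi(t,y)\le C|\O\cap B_1(y)|^{1/(N+1)}$ for all $(t,y)\in\R\times\O$.
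\end{lemma}

\begin{proof}
Let $0\le v\le1$ satisfy $(\partial_t-\L+1+\chi)v\le1$ in $(t_0-1,t_0]\times\O_n$, with $v=0$ on $\partial\O_n$. For $y\in\O_n$ and $\delta>0$, set
$$z:=v-\delta-|x-y|^2-(t_0-t).$$
Then $z<0$ on the parabolic boundary of $(t_0-1,t_0)\times(\O_n\cap B_1(y))$. Inside, $(\partial_t-\L)z\le C_0-\chi v$, with $C_0$ independent of $\chi$. If $\chi\ge C_0/\delta$ on a compact set $K$, this is at most $C_0\one_{\O\setminus K}$ on $\{z>0\}$. The Aleksandrov--Krylov estimate gives
$$v(t_0,y)\le\delta+C\,|(\O\setminus K)\cap B_1(y)|^{1/(N+1)}.$$
For the first claim, apply this with $t_0=s+T$ to the function $v$ used for \eqref{xi}, built from $P+\chi$. Take $\delta$ small and $K$ such that $|(\O\setminus K)\cap B_{R+1}(0)|$ is small. For the second claim, take $v=\xi_n$, $\chi=0$, $K=\emptyset$, and let $\delta\to0$.
\end{proof}

\section{Connections with Cauchy problems}\label{sec:general}

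\begin{proof}[Proof of Theorem \ref{thm:general}]
The inequalities ``$\le$'' in \eqref{g1}, \eqref{g3}, \eqref{g5} follow from \eqref{sup} with $f$ a multiple of $\one_B$. The inequality ``$\ge$'' in \eqref{g4} follows from \eqref{sub} and $\phi(s)\le\|\phi(s)\|$. For the converses we construct test functions.

\smallskip
\emph{The formula for $\lambda_{b,p}$.} Let $\lambda$ be smaller than the right-hand side of \eqref{g1}. For some $\e>0$ we have $e^{\lambda(t-s)}\|U(t,s)\one_B\|\le Ce^{-\e(t-s)}$ for all $s<t$ in $I$. The functions
$$\phi_s(t):=e^{\lambda(t-s)}U(t,s)\one_B+\int_s^te^{\lambda(t-r)}U(t,r)\one_B\,dr$$
are thus uniformly bounded. They solve $P\phi_s=\lambda\phi_s+\one_B$, and $\phi_s\ge\kappa$ on $B$ by \eqref{B}. Along a sequence $s\downarrow\inf I$, they converge to a function with the same properties on $I\times\O$. It is positive by the strong maximum principle. Hence $\lambda_{b,p}(I)\ge\lambda$.

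\smallskip
\emph{The formula for $\lambda_p$.} Let $\lambda$ be smaller than the right-hand side of \eqref{g5}. Then
$$\phi(t):=\int_{-\infty}^te^{\lambda(t-r)}U(t,r)\one_B\,dr$$
converges at $x_0$ for every $t\in I$. By the Harnack inequality it converges locally uniformly in $I\times\O$. Again $P\phi=\lambda\phi+\one_B$, $\phi>0$, and $\phi\ge\kappa$ on $B$.

\smallskip
\emph{The formula for $\lambda_b$.} Let $\lambda$ be smaller than the right-hand side of \eqref{g3}. Take $s_j\in I$ strictly decreasing to $\inf I$. Let $\theta_j$ be smooth and nondecreasing, equal to $0$ near $(-\infty,s_j]$ and to $1$ on $[s_{j-1},+\infty)$. Each $\phi_j:=\theta_j(t)e^{\lambda t}U(t,s_j)\one_B$ is bounded and satisfies $P\phi_j\ge\lambda\phi_j$. For $\e_j>0$ small enough, $\sum\e_j\phi_j$ converges uniformly and in $W^{1,2}_{p,\rm loc}$. The sum is a positive bounded supersolution.

\smallskip
\emph{The formula for $\mu_p$.} Let $\lambda$ be larger than the right-hand side of \eqref{g4}. Replacing $c$ by $c+\lambda$, we may assume $\lambda=0$. By the Harnack inequality, $\inf_BU(t,s)1\to+\infty$ as $t\to+\infty$, for each $s\in I$.

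Take $s_j$ as above, for $j\ge1$, and $\e_j:=2^{-j}e^{-\nc|s_j|}$. Choose $T_j\uparrow+\infty$ with $T_1>s_1$, such that $\e_jU(t,s_j)1\ge2$ on $\bar B$ for $t\ge T_j$. By Dini's theorem, there are $\zeta_j,A_j$ as in \eqref{zeta} with $\e_jU(t,s_j)\zeta_j\ge1$ on $[T_j,T_{j+1}]\times\bar B$. Define
$$\phi_j(t):=\e_jU(t,s_j)\zeta_j\ \ \text{ for }t\ge s_j,\qquad\phi_j(t):=\e_je^{A_j(s_j-t)}\zeta_j\ \ \text{ for }t\le s_j.$$
These are Dirichlet subsolutions. Near any compact $J\subset I$, all but finitely many of them are solutions, bounded by $C_J2^{-j}\xi$ thanks to \eqref{xi}. So $\phi:=\sum\phi_j$ is a positive Dirichlet subsolution. On $B$ we have $\phi\ge1$ for $t\ge T_1$, and $\phi\ge\e_1e^{-A_1(T_1-s_1)}$ for $t\le T_1$. Hence $\mu_p(I)\le\lambda$.

\smallskip
\emph{The formulas for $\mu_{b,p}$ and $\mu_b$.} Let $\phi$ be a bounded test function for some $\lambda'<\lambda$, scaled so that $\phi\le\min\{1,\lambda-\lambda'\}$. Then $P\phi\le\lambda\phi-\phi^2$. The difference $\phi-w^s_\lambda$ is a subsolution of a linear equation with bounded coefficients, so $w_\lambda^s\ge\phi$ by Lemma \ref{lem:MP}. This gives ``$\ge$'' in \eqref{g2} and \eqref{g6}.

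Conversely, let $\lambda$ belong to the set in \eqref{g2} or \eqref{g6}. We have $w^s_\lambda\le\max\{1,|\lambda|+\nc\}$. Along a sequence $s\downarrow\inf I$, these functions converge to a bounded $\phi\ge0$ with $P\phi\le\lambda\phi$. It is Dirichlet by \eqref{xi}, and positive by the Harnack inequality. In the case of \eqref{g2} we also have $w^s_\lambda(t)\ge\kappa$ on $B$. This follows from the Harnack inequality if $t-s\ge2$, and from \eqref{B} otherwise. So $\phi$ is admissible.
\end{proof}

\section{Connections with Floquet bundles}\label{sec:floquet}

\subsection{Local growth controls global growth}

\begin{proposition}\label{pro:key}
Assume \eqref{G}. There are $D$, $\chi$ with $\operatorname{supp}\chi\subset D$, and $\gamma_1>0$ such that, with $\zeta=\zeta_D$ and for all $s\le t$,
\begin{equation}\label{key}
U(t,s)\zeta\ge\kappa\,M(t,s)\,\zeta,\qquad M_\chi(t,s)\le Ce^{-\gamma_1(t-s)}M(t,s).
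\end{equation}
\end{proposition}

\begin{proof}
Let $\ell_D(t,s):=\inf_D\big(U(t,s)\zeta_D/\zeta_D\big)$. By positivity and \eqref{zeta},
\begin{equation}\label{ell}
e^{-A_D(t-s)}\le\ell_D(t,s)\le M(t,s),\qquad\ell_D(t,r)\,\ell_D(r,s)\le\ell_D(t,s).
\end{equation}
Moreover,
\begin{equation}\label{ellH}
\sup_DU(t,s)\zeta_D\le C\,\ell_D(t+1,s).
\end{equation}
This is the Harnack inequality if $t\ge s+1$, and follows from \eqref{ell} otherwise. For $\omega\ge0$, consider the statement
\begin{equation}\tag{$S_\omega$}
\text{there are $D$ and $C$ such that }\ M(t,s)\le Ce^{\omega(t-s)}\ell_D(t,s)\ \text{ for all }s\le t.
\end{equation}
It holds for large $\omega$ by \eqref{ell}. We show that $\omega$ can be lowered by a fixed amount. Assume $(S_\omega)$ and set $\sigma:=\omega-\gamma/2$, with $\gamma$ from \eqref{G}.

\smallskip
\emph{Step 1: there are $\chi$ and $D'\supset\operatorname{supp}\chi$ such that}
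\begin{equation}\label{step1}
M_\chi(t,s)\le Ce^{\sigma(t-s)}\ell_{D'}(t,s)\quad\text{for all }s\le t.
\end{equation}
Choose $T\ge1$ with $\Theta(T)\le e^{-\gamma T}$ and $e^{\gamma T/2}\ge2C$, where $C$ is the constant in $(S_\omega)$. For $x$ outside some ball and all $s$, we have $U(s+T,s)1(x)\le2e^{-\gamma T}M(s+T,s)$. Since $M(s+T,s)\ge e^{-A_DT}$, Lemma \ref{lem:abs} provides $\chi$ such that $U_\chi(s+T,s)1$ obeys the same bound inside that ball. As $U_\chi\le U$, we obtain
$$M_\chi(s+T,s)\le2e^{-\gamma T}M(s+T,s)\le e^{\sigma T}\ell_D(s+T,s).$$
Now $M_\chi$ is submultiplicative and $\ell_D$ is supermultiplicative. Hence $M_\chi(t,s)\le Ce^{\sigma(t-s)}\ell_D(t,s)$ for all $s\le t$.

Take $D'$ containing $\bar D\cup\operatorname{supp}\chi$. Then $\zeta_D\le C\zeta_{D'}$, so \eqref{ellH} for $D'$ gives $\ell_D(t-1,s)\le C\ell_{D'}(t,s)$ when $t\ge s+1$. Together with $M_\chi(t,s)\le CM_\chi(t-1,s)$, this proves \eqref{step1} for $t\ge s+1$. For $t\le s+1$ it follows from \eqref{ell}.

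\smallskip
\emph{Step 2: from $M_\chi$ to $M$.} Write $\ell=\ell_{D'}$ and $\zeta=\zeta_{D'}$, so that $\chi\le C\zeta$. By \eqref{D2}, \eqref{ellH}, \eqref{step1} and \eqref{ell},
\begin{align*}
\sup_{D'}U(r,s)1&\le M_\chi(r,s)+C\int_s^r\ell(r+1,\tau)\,e^{\sigma(\tau-s)}\ell(\tau,s)\,d\tau\\
&\le C\,\ell(r+1,s)\,E(r-s),\qquad\text{where }E(\tau):=e^{\sigma\tau}+\int_0^\tau e^{\sigma\tau'}d\tau'.
\end{align*}
Next, $M_\chi(t,r)\le Ce^{\sigma(t-r)}\ell(t+1,r+1)$. For $t\ge r+1$, this follows from $M_\chi(t,r)\le CM_\chi(t,r+1)$, \eqref{step1} and \eqref{ell}. For $t\le r+1$, it follows from \eqref{ell}. Inserting both bounds in \eqref{D1} and using supermultiplicativity, we get
$$M(t+1,s)\le CM(t,s)\le C\,\ell(t+1,s)\Big(e^{\sigma(t-s)}+\int_s^te^{\sigma(t-r)}E(r-s)\,dr\Big).$$
The last factor is at most $C(1+t-s)^2e^{\sigma(t-s)}$ if $\sigma\ge0$, and it is bounded if $\sigma<0$. Time intervals shorter than $1$ are covered by \eqref{ell}.

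\smallskip
\emph{Conclusion.} If $\omega\ge\gamma/2$, Step 2 gives $(S_{\omega-\gamma/4})$. After finitely many iterations we have $\omega<\gamma/2$, that is, $\sigma<0$. Step 2 then gives $M\le C\ell_{D'}$. With \eqref{step1}, this is \eqref{key} for $D'$ and $\gamma_1=-\sigma$.
\end{proof}

\subsection{Existence and exponential separation}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
Assume \eqref{G}, and take $D,\zeta,\chi,\gamma_1$ from Proposition \ref{pro:key}.

\smallskip
\emph{Construction of $u_P$.} Let $u$ be a positive Dirichlet solution with $u(t)\ge\kappa\|u(t)\|\zeta$ for all $t$. Then \eqref{key} gives
\begin{equation}\label{ratio}
\kappa M(t,s)\le\frac{\|u(t)\|}{\|u(s)\|}\le M(t,s).
\end{equation}
By \eqref{key}, this applies to $u_n(t):=U(t,-n)1/M(0,-n)$ on $(-n,+\infty)$, with constants independent of $n$. So the $u_n$ are uniformly bounded on compact time intervals. A subsequence converges locally uniformly to a solution $u=u_P$, which is Dirichlet by \eqref{xi}.

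The inequalities $u_n(t,x_0)\ge\kappa u_n(t,x)$, $u_n(t)\ge\kappa u_n(t,x_0)\zeta$ and $u_n(0,x_0)\ge\kappa$ pass to the limit. Thus $u>0$ and $u(t)\ge\kappa m(t)\zeta$. In particular, (F1) and \eqref{ratio} hold for $u$.

\smallskip
\emph{Two estimates.} We claim that, for $s\le t$,
\begin{align}
m(s)\,U(t,s)1&\le C_1u(t)+Ce^{-\gamma_1(t-s)}m(t),\label{up}\\
m(s)\,U(t,s)\zeta&\ge\kappa\,u(t)-Ce^{-\gamma_1(t-s)}m(t),\label{low}
\end{align}
with $C_1\ge1$. By \eqref{key} and \eqref{ratio}, $m(s)M_\chi(r,s)\le Ce^{-\gamma_1(r-s)}m(r)$. Also $m(r)\chi\le Cu(r)$, whence $m(r)U(t,r)\chi\le Cu(t)$. Inserting these bounds in \eqref{D2} with $f=1$ gives \eqref{up}.

On $\operatorname{supp}\chi$ we have $m(s)U(r,s)\zeta\ge\kappa m(r)\ge\kappa u(r)$. Applying \eqref{D1} first to $\zeta$ and then to $u(s)$, we find
$$m(s)U(t,s)\zeta\ge\kappa\int_s^tU_\chi(t,r)[\chi u(r)]\,dr=\kappa\big(u(t)-U_\chi(t,s)u(s)\big).$$
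This gives \eqref{low}.

\smallskip
\emph{Proof of {\rm(F2)}.} Let $v(t):=U(t,s_0)f$. Suppose that at some time $s\ge s_0$, for some $\varrho\in\R$ and $\delta,\e\ge0$,
\begin{equation}\label{encl}
\varrho\,u(s)-\e m(s)\le v(s)\le(\varrho+\delta)u(s)+\e m(s).
\end{equation}
Set $h(t):=\e m(s)U(t,s)1$. The functions
$$w_1:=v-\varrho u+h,\qquad w_2:=(\varrho+\delta)u-v+h$$
are nonnegative solutions for $t\ge s$, and $w_1+w_2\ge\delta u$. One of them, say $w_i$, is at least $\kappa\delta m(s+1)$ at the point $(s+1,x_0)$. By the Harnack inequality, $w_i(s+2)\ge\kappa\delta m(s+2)\zeta$.

Let $t=s+T$ with $T\ge2$. Using \eqref{low} from time $s+2$, and \eqref{up}, we obtain
$$w_i(t)\ge\theta\delta\,u(t)-\eta\delta\,m(t),\qquad h(t)\le C_1\e\,u(t)+\eta\e\,m(t).$$
Here $\theta\in(0,1)$ is independent of $T$, and $\eta=Ce^{-\gamma_1T}$. Whether $i=1$ or $i=2$, it follows that \eqref{encl} holds at time $t$ with new parameters satisfying
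$$\delta'=(1-\theta)\delta+2C_1\e,\qquad\e'=\eta(\delta+\e),\qquad|\varrho'-\varrho|\le\delta+C_1\e.$$
Fix $T$ such that $8C_1\eta\le\theta$. Then
$$\delta'+4C_1\e'\le\max\{1-\theta/2,\ 3/4\}\,(\delta+4C_1\e).$$
We start at $s_0$ with $\varrho=\delta=0$ and $\e=\|f\|/m(s_0)$, and iterate. The parameters $\delta,\e$ decay geometrically, and $\varrho$ converges at the same rate to some $q$. This proves (F2) at the times $s_0+jT$. The intermediate times follow from \eqref{ratio}.

Observe that $q_s(f)=\lim_{t\to+\infty}U(t,s)f(x_0)/u(t,x_0)$ is linear and monotone in $f$. If $f\ge0$ and $f\not\equiv0$, then $U(s+1,s)f$ is larger than a positive multiple of $\zeta$. So $q_s(f)>0$, by \eqref{key} and \eqref{ratio}.

\smallskip
\emph{Uniqueness.} Let $\tilde u$ be a positive entire Dirichlet solution satisfying (F1). By the Harnack inequality, $\tilde u(s+1)\ge\kappa\|\tilde u(s)\|\zeta$. By \eqref{key} and \eqref{ratio}, this gives $\|\tilde u(s)\|\le Cm(s)$ for $s\le-1$. The number $q=q_s(\tilde u(s))$ does not depend on $s$, and (F2) yields
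$$\|\tilde u(t)-qu(t)\|\le Ce^{-\gamma(t-s)}m(t).$$
Letting $s\to-\infty$, we get $\tilde u=qu$.

\smallskip
\emph{Necessity of \eqref{G}.} Assume (F1) and (F2), with $u=u_P$ and $\O$ unbounded. Fix $T$ and let $t=s+T$. By (F1) and \eqref{B}, $m(s)\le C_Tm(t)$.

Let $f:=\eta u(s)$, where $\eta\in C_c(\R^N)$, $0\le\eta\le1$ and $\eta=1$ on $B_R(x_0)$. By Lemma \ref{lem:loc}(a), we can choose $R=R(T)$ such that $U(t,s)f(x_0)\ge\frac34u(t,x_0)$ for all $s$. For $T$ large, (F2) at $x_0$ and (F1) then give $q_s(f)\ge\frac12$. Using (F2) at $x$ and Lemma \ref{lem:loc}(a) again,
$$\frac12u(t,x)\le U(t,s)f(x)+Ce^{-\gamma T}m(t)\le\Big(\frac{C_T}{1+|x|^2}+Ce^{-\gamma T}\Big)m(t).$$
Since $T$ is arbitrary, $\sup_tu(t,x)/m(t)\to0$ as $|x|\to\infty$.

Finally we apply (F2) to $f=1$. Taking $t=s$ shows that $|q_s(1)|\,m(s)\le C$. Since $m(t)/m(s)\le M(t,s)$, we deduce
$$\frac{U(s+T,s)1(x)}{M(s+T,s)}\le C\,\frac{u(s+T,x)}{m(s+T)}+Ce^{-\gamma T}.$$
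Hence $\Theta(T)\le Ce^{-\gamma T}$, and \eqref{G} holds with $\gamma/2$.
\end{proof}

\subsection{The Floquet formulas}

\begin{proof}[Proof of Theorem \ref{thm:formulas}]
The Harnack inequality gives $U(s+2,s)\one_B\ge\kappa\zeta$. Together with \eqref{B}, \eqref{key} and \eqref{ratio}, this yields
\begin{equation}\label{all}
\kappa e^{\beta(t)-\beta(s)}\le U(t,s)\one_B(x_0)\le M(t,s)\le Ce^{\beta(t)-\beta(s)}\quad\text{for all }s<t.
\end{equation}
In particular, $|\beta(t)-\beta(s)|\le C(1+|t-s|)$. The formulas for $\lambda_{b,p}$, $\lambda_b$, $\mu_p$ and $\lambda_p$ now follow from Theorem \ref{thm:general}. The limit in the formula for $\lambda_{b,p}$ exists by subadditivity.

\smallskip
\emph{The formula for $\mu_{b,p}$.} Let $\Gamma(T):=\inf_{s,s+T\in I}(\beta(s+T)-\beta(s))/T$. If $\phi$ is admissible for $\lambda$, then \eqref{sub} and \eqref{all} give $\beta(t)-\beta(s)\ge-\lambda(t-s)-C$. So $\liminf_{T\to+\infty}\Gamma(T)\ge-\mu_{b,p}(I)$.

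Conversely, fix $T>0$. Interpolate $\beta$ affinely on a grid of step $T$ in $I$, and continue with slope $\Gamma(T)$ on the remaining bounded piece of $I$, if any. This gives a Lipschitz function $h$ with
\begin{equation}\label{h}
h-\beta\in L^\infty(I),\qquad h'\ge\Gamma(T).
\end{equation}
By (F1), $u_Pe^{-h}$ is admissible for $\lambda=-\Gamma(T)$. Hence $\Gamma(T)\le-\mu_{b,p}(I)$ for all $T$.

\smallskip
\emph{The formula for $\mu_b$.} Let $\phi$ be admissible for $\lambda$ on $\R^-$. Then \eqref{sub} at $t=-1$ and \eqref{all} give $\beta(s)\le-\lambda s+C$ for $s<-1$. So $\mu_b(\R)\ge\mu_b(\R^-)\ge-\liminf_{s\to-\infty}\beta(s)/s$.

If $\lambda$ is larger than this last number, then $e^{\lambda t}u_P$ is bounded for $t\le0$. Continue it by $e^{\min\{\lambda,-\nc\}t}u_P$ for $t\ge0$. The resulting function is admissible for $\lambda$ on $\R$.
\end{proof}

\section{Completing the proofs}\label{sec:rest}

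\subsection{Proof of the sufficient conditions}

\begin{proof}[Proof of Proposition \ref{pro:suff}]
In case (i), \eqref{xi} and \eqref{zeta} give $\Theta\equiv0$. The criterion in terms of measure is contained in Lemma \ref{lem:abs}.

In case (ii), take $\lambda\in(\mu_{b,p}(\R),\lambda')$. A test function for $\lambda$ and \eqref{sub} give $M(s+T,s)\ge\kappa e^{-\lambda T}$. Lemma \ref{lem:loc}(b) with $\tilde c=\min\{c,-\lambda'\}$ gives
$$\limsup_{|x|\to\infty}\ \sup_sU(s+T,s)1(x)\le e^{-\lambda'T}.$$
Hence $\Theta(T)\le Ce^{-(\lambda'-\lambda)T}$.
\end{proof}

\subsection{Proof of the optimality result}

In this subsection $\L$ does not depend on $t$. We first show that, if $\xi$ does not vanish at infinity, a bounded potential can sustain growth arbitrarily far away.

\begin{lemma}\label{lem:rooms}
Assume that $\O$ is unbounded and $h:=\limsup_{|x|\to\infty}\xi(x)>0$. There is $\Lambda>0$ with the following property. For some arbitrarily distant points $y$, there is $g\in C_c(\O\cap B_1(y))$ with $0\le g\le\Lambda+1$, such that the operator $\partial_t-\L-g$ satisfies $M(t,s)\ge e^{t-s}$.
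\end{lemma}

\begin{proof}
The function $\xi$ is the increasing limit of the solutions $\xi^j$ of $(1-\L)\xi^j=1$ in $\O_j$ with zero boundary data. Let $r\in(0,1/4)$, to be chosen. There are arbitrarily distant points $y$, and indices $j$ with $y\in\O_j$, such that $\xi\le h+r^2$ on $\O\cap B_1(y)$ and $\xi^j(y)\ge h-r^2$. In $\O_j\cap B_1(y)$, the function $w:=1-\xi^j/(h+r^2)$ satisfies
$$0\le w\le1,\qquad\L w\le1/h,\qquad w=1\text{ on }\partial\O_j,\qquad w(y)\le2r^2/h.$$
We apply the weak Harnack inequality up to the boundary \cite[Theorems 9.22, 9.27]{GT} to $w$, extended by $1$. It bounds the $L^{p_0}$ mean of $w$ on $B_r(y)$ by $C(w(y)+r^2/h)\le Cr^2/h$. Here $p_0>0$ and $C$ depend only on $N$ and the bounds of $\L$.

Let $\psi:=(1-|x-y|^2/r^2)^2$ in $B_r(y)$. By direct computation, there are $A_0>0$ and $\eta\in(0,1/4)$, independent of $r$ and $y$, such that
$$-\L\psi\le A_0r^{-2}\ \text{ everywhere},\qquad-\L\psi\le0\ \text{ where }\psi\le3\eta.$$
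Let $O$ be the component of $\O_j\cap B_r(y)$ containing $y$, and let $E:=O\cap\{w>\eta\}$. The weak Harnack estimate gives $|E|\le Cr^N(r^2/h\eta)^{p_0}$.

Since $O$ satisfies an exterior cone condition, \cite[Theorem 9.30]{GT} provides a solution $z\ge0$ of
$$-\L z=1/h+A_0r^{-2}\one_E\ \text{ in }O,\qquad z=0\ \text{ on }\partial O.$$
The Aleksandrov estimate \cite[Theorem 9.1]{GT} gives $z\le Cr^2/h+C(|E|/r^N)^{1/N}$. We fix $r$, independently of $y$ and $j$, so small that $z\le\eta$ and $2r^2/h\le\eta$.

The function $v:=\psi-w-z$ satisfies $v\le0$ on $\partial O$, $v(y)>0$, and
$$-\L v\le-\L\psi-A_0r^{-2}\one_E.$$
The right-hand side can be positive only where $\psi>3\eta$ and $w\le\eta$, and there $v>\eta$. Therefore $-\L v\le\Lambda v$ on $\{v>0\}$, with $\Lambda:=A_0/(\eta r^2)$. Take $g=\Lambda+1$ on $\bar O$. Then $e^{t-s}v/\max v$ is a subsolution for $\partial_t-\L-g$ on $\{v>0\}$, so it lies below $U(t,s)1$.
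\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Proposition \ref{pro:suff} and Theorems \ref{thm:bundle}, \ref{thm:formulas} give (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Assume that (i) fails. We construct a potential with short bursts of growth far from $B$. They raise the supremum of every positive solution, but they do not affect $\lambda_{b,p}$.

\smallskip
\emph{Step 1: distant eigenfunctions.} Take $y_n,g_n$ from Lemma \ref{lem:rooms}, with $|y_n|\ge e^{n^3}$. For $P_n:=\partial_t-\L-g_n$, Lemma \ref{lem:loc}(b) with $\tilde c=0$ gives $\Theta(T)\le e^{-T}$. So Theorem \ref{thm:bundle} applies to $P_n$. By uniqueness and invariance under time translations, we may write
$$u_{P_n}=e^{\nu_nt}\varphi_n(x),\qquad\|\varphi_n\|=1.$$
By \eqref{ratio}, $\nu_n\ge1$. Choose $x_n$ with $\varphi_n(x_n)>1/2$. If $|x_n-y_n|>1$, Lemma \ref{lem:loc}(b) gives
$$e/2\le e^{\nu_n}\varphi_n(x_n)\le1+C(|x_n-y_n|-1)^{-2}.$$
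Hence $|x_n-y_n|$ is bounded independently of $n$.

\smallskip
\emph{Step 2: the potential.} Let $K:=\Lambda+2$ and $t_1:=1$, and set $c=0$ for $t<1$. Given $t_n$, we choose $s_n\ge t_n+Kn^2$ below, and define $t_{n+1}:=s_n+n$ and
$$c:=g_n\ \text{ on }[t_n,s_n),\qquad c:=g_n+K\one_{\{|x|>|y_n|/2\}}\ \text{ on }[s_n,t_{n+1}).$$
We call $[s_n,t_{n+1})$ the $n$-th burst. Note that $0\le c\le2\Lambda+3$.

To choose $s_n$, fix some $\zeta=\zeta_D$, and consider the positive Dirichlet solutions $u$ with $\zeta/n\le u(1)\le n$. The norms $\|u(t_n)\|$ are bounded uniformly in $u$. The coefficients $q_{t_n}(u(t_n))$ relative to $P_n$ are at least $q_{t_n}(U(t_n,1)\zeta)/n>0$. By (F2) for $P_n$, we can take $s_n$ so large that each such $u$ satisfies
\begin{equation}\label{close}
\|u(s_n)/Q_n-\varphi_n\|\le e^{-n^2}\quad\text{for some }Q_n=Q_n(u)>0.
\end{equation}

\smallskip
\emph{Step 3: every solution grows fast during the bursts.} Any positive Dirichlet solution $u$ on $\R^+$ satisfies $\zeta/n\le u(1)\le n$, and hence \eqref{close}, for large $n$. During the $n$-th burst, $c=g_n+K$ on $B_{|y_n|/4}(x_n)$ if $n$ is large. By Lemma \ref{lem:loc}(b),
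$$\frac{u(s_n+n,x_n)}{Q_n}\ge\frac12e^{(K+1)n}-16e^{kn}|y_n|^{-2}-e^{\nc n-n^2}\ge\frac14e^{(K+1)n}.$$
Since $\|u(s_n)\|\le2Q_n$, it follows that
\begin{equation}\label{fast}
\limsup_{T\to+\infty}\ \sup_{s>0}\frac{\ln\|u(s+T)\|-\ln\|u(s)\|}T\ge K+1.
\end{equation}

\smallskip
\emph{Step 4: $\lambda_{b,p}(\R^+)\ge-K$.} By \eqref{g1}, it suffices to prove that $\|U(t,s)\one_B\|\le Ce^{K(t-s)}$ for $0<s<t$. Outside the bursts we have $c\le K-1$, so this is clear if $[s,t]$ meets none of them. Otherwise, let $n$ be the index of the last burst that it meets.

Suppose that $t-s\ge Kn^2$. The first $n$ bursts have total length at most $n^2$, so
$$M(t,s)\le e^{(K-1)(t-s)+Kn^2}\le e^{K(t-s)}.$$
Suppose now that $t-s<Kn^2$. Then $s>t_n$, and only the $n$-th burst is met. We compare $c$ with the potential from which this burst is removed. Lemma \ref{lem:loc}(c) gives
$$\|U(t,s)\one_B\|\le e^{(K-1)(t-s)}+Ce^{kKn^2}|y_n|^{-2}\le Ce^{K(t-s)}.$$
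Thus $-\lambda_{b,p}(\R^+)\le K$. In view of \eqref{fast}, statement (iii) fails for this $c$.
\end{proof}

\subsection{Proof of the application to the semilinear problem}

\begin{proof}[Proof of Proposition \ref{pro:KPP}]
Let $I=\R^+$ in case (i), and $I=\R$ in case (ii).

\smallskip
\emph{Sufficiency.} Assume $\mu_{b,p}(I)<0$. By Theorem \ref{thm:formulas} and \eqref{h}, there is a Lipschitz function $h$ with $h-\beta\in L^\infty(I)$ and $h'\ge\e>0$. Set $\phi:=e^{-h}U(t,1)\zeta$ for $t\ge1$ in case (i), and $\phi:=e^{-h}u_P$ in case (ii). By \eqref{key} and \eqref{ratio}, $\phi$ is bounded and $\phi\ge\kappa$ on $B$. Moreover $P\phi\le-\e\phi$. So $\delta\phi$ is a subsolution of \eqref{RD} for small $\delta>0$.

In case (i), $\phi(1)$ has compact support, so $\delta\phi(1)\le v(1)$ for small $\delta$. Lemma \ref{lem:MP} then gives $v\ge\delta\phi$ for $t\ge1$. In case (ii), the solutions equal to $S$ at time $-n$ lie between $\delta\phi$ and $S$. A subsequence converges to an entire solution, which is Dirichlet by \eqref{xi}. In both cases, the Harnack inequality extends the lower bound from $B$ to every compact set.

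\smallskip
\emph{Necessity.} The solution $v$ is bounded, and $v\ge\kappa$ on $J\times B$. Here $J=\R$ in case (ii). In case (i), $J$ is a half-line $(T,+\infty)$, and the bound follows from the Harnack inequality. The KPP condition gives $Pv\le-\delta\one_B$ on $J\times\O$ for some $\delta>0$. By Lemma \ref{lem:MP}, for $s<t$ in $J$,
$$v(t)+\delta\int_s^tU(t,r)\one_B\,dr\le U(t,s)v(s).$$
Evaluating at $x_0$, using \eqref{all} and letting $t\to+\infty$, we find
$$Y(s):=\int_s^{+\infty}e^{-\beta(r)}dr\le Ce^{-\beta(s)}=-CY'(s)\quad\text{for a.e. }s\in J,$$
where the inequality itself holds for every $s\in J$. Hence $Y(t)\le e^{-(t-s)/C}Y(s)$. Since $\beta$ has bounded increments on unit intervals, we also have $Y\ge\kappa e^{-\beta}$. Therefore
$$\beta(t)-\beta(s)\ge(t-s)/C-C$$
for $s<t$ in $J$, and then in $I$ after increasing $C$. Theorem \ref{thm:formulas} gives $\mu_{b,p}(I)<0$.
\end{proof}

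\end{document}
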